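# Lusin's theorem and the rectifiability of strange non-chaotic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann and Wang proved that the measures carried by the strange non-chaotic attractors and repellers of a class of quasiperiodically forced circle diffeomorphisms are 1-rectifiable. Their proof rests on a multiscale analysis. We give a one-page proof from the theorems of Lusin and Birkhoff. It applies to every invariant graph with non-zero Lyapunov exponent of every quasiperiodically forced $C^1$ circle diffeomorphism. A separate section extends the result to all ergodic measures with non-zero fibre exponent.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$, with its usual distance $d$ and Lebesgue measure $m$. Throughout, $\omega$ is irrational and

$$
f:\mathbb T^2\to\mathbb T^2,\qquad f(\theta,x)=(\theta+\omega,f_\theta(x)),
$$

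is a $C^1$ diffeomorphism. We write $f_\theta'$ for the derivative with respect to $x$.

An *invariant graph* is a measurable function $\phi:\mathbb T\to\mathbb T$ such that

$$
f_\theta(\phi(\theta))=\phi(\theta+\omega) \tag{1}
$$

for almost every $\theta$. Graphs that agree almost everywhere are identified, so we always take $\phi$ to be Borel. Its *Lyapunov exponent* is

$$
\lambda(\phi)=\int\log|f_\theta'(\phi(\theta))|\,dm(\theta).
$$

An invariant graph with no continuous representative is a *strange non-chaotic attractor* (SNA) if $\lambda(\phi)<0$, and a *strange non-chaotic repeller* (SNR) if $\lambda(\phi)>0$.

For any Borel function $\phi:\mathbb T\to\mathbb T$, let $\mu_\phi$ be the image of $m$ under $\theta\mapsto(\theta,\phi(\theta))$. A finite Borel measure on $\mathbb T^2$ is *1-rectifiable* if it is absolutely continuous with respect to $\mathcal H^1|_\Gamma$, where $\mathcal H^1$ is one-dimensional Hausdorff measure and $\Gamma$ is a Borel set covered by countably many Lipschitz images of subsets of $\mathbb R$.

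### Previous results

Gröger and Jäger [GJ] proved rectifiability for SNAs of pinched skew products. Fuhrmann, Gröger and Jäger [FGJ] proved it for SNAs created in non-smooth saddle-node bifurcations of forced monotone interval maps. Earlier, Stark [S] had studied Whitney regularity of invariant graphs when the whole fibre is contracted, possibly non-uniformly. A circle diffeomorphism cannot contract the whole fibre.

For circle maps, the best result I know is the following.

**Theorem (Fuhrmann–Wang [FW, Theorems 1.3 and 2.8]).** *If $f\in\mathcal V_\omega$ has SNA $\phi^+$ and SNR $\phi^-$, then $\mu_{\phi^+}$ and $\mu_{\phi^-}$ are 1-rectifiable.*

The class $\mathcal V_\omega$ consists of the maps $f$ as above that are homotopic to the identity and satisfy four conditions:

- $f$ obeys strong contraction and expansion estimates on two fixed arcs.
- A hierarchy of critical regions satisfies size and slow-recurrence conditions.
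- $f$ is minimal.
- $f$ has an SNA $\phi^+$ and an SNR $\phi^-$, which carry its only ergodic measures.

By Jäger's work [J1, J2], the class contains most members of a $C^1$-open set of one-parameter families with Diophantine frequency. Theorem 1.3 of [FW] is the statement for these families.

The proof in [FW] is the only one I know. It uses two multiscale lemmas from [F] and two further combinatorial statements from [FGJ]. It also needs a quantitative bound on $\lambda(\phi^+)$, obtained from a specially constructed orbit and the semi-uniform ergodic theorem of Sturman and Stark.

### What is new

**Theorem 1.** *Let $\phi$ be an invariant graph of $f$ with $\lambda(\phi)\neq0$. Then there are Borel sets $G_1\subseteq G_2\subseteq\cdots$ with $m(\bigcup_jG_j)=1$ such that $\phi$ is Lipschitz on each $G_j$. Consequently, $\mu_\phi$ is 1-rectifiable.*

This contains the Fuhrmann–Wang theorem in both its forms, because $\lambda(\phi^+)<0<\lambda(\phi^-)$ by definition. None of the other conditions defining $\mathcal V_\omega$ is needed, and $\omega$ need not be Diophantine. The proof uses no result from the papers cited above.

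As in [FW], we compare $\phi(s)$ and $\phi(t)$ by following both points backwards and summing a geometric series. The difficulty is that a negative exponent gives contraction only near the orbit of $(s,\phi(s))$. Since $\phi$ is discontinuous, the other orbit need not stay near it. Fuhrmann and Wang use the multiscale analysis to show that both orbits spend most of their time in a fixed contracting arc.

We use instead that the two orbits are close whenever both base points lie in a Lusin set $K$ of $\phi$. Each visit to the complement of $K$ costs a fixed factor, and these visits are as rare as we like. The resulting one-step bound has the product form $a(s)b(t)$, so Birkhoff's theorem can be applied to $s$ and $t$ separately.

Combining Lusin's and Birkhoff's theorems to improve the regularity of a measurable solution is a classical idea from Livšic's work on cohomological equations [L].

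## 2. Proof of Theorem 1

The inverse $f^{-1}(\theta,x)=(\theta-\omega,(f_{\theta-\omega})^{-1}(x))$ is a map of the same kind. It has $\phi$ as an invariant graph, with exponent $-\lambda(\phi)$. We may therefore assume that

$$
\lambda(\phi)=-4\varepsilon,\qquad \varepsilon>0.
$$

Choose $L>1$ such that $L^{-1}\le|f_\theta'(x)|\le L$ and $|\partial_\theta f_\theta(x)|\le L$ everywhere. Since $\log|f_\theta'(x)|$ is uniformly continuous on $\mathbb T^2$, there is $r>0$ such that, for all $\theta$,

$$
|f_\theta'(y)|\le e^{\varepsilon}|f_\theta'(x)|\qquad\text{whenever } d(x,y)\le r. \tag{2}
$$

**Step 1: Lusin's theorem.** Choose a compact set $K\subseteq\mathbb T$ such that $\phi|_K$ is continuous and $m(\mathbb T\setminus K)\log(L^2)<\varepsilon$. Choose $\delta>0$ such that $d(\phi(s),\phi(t))\le r$ for all $s,t\in K$ with $d(s,t)\le\delta$. Define

$$
b(\theta)=\begin{cases}1,&\theta\in K,\\ L^2,&\theta\notin K,\end{cases}
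\qquad\qquad
a(\theta)=e^{\varepsilon}\,|f_\theta'(\phi(\theta))|\,b(\theta).
$$

The functions $\log a$ and $\log b$ are bounded, and

$$
\int\log a\,dm<-2\varepsilon,\qquad \int\log b\,dm<\varepsilon. \tag{3}
$$

For all $s,t\in\mathbb T$ with $d(s,t)\le\delta$, we have

$$
d\big(f_s(\phi(s)),f_s(\phi(t))\big)\le a(s)\,b(t)\,d(\phi(s),\phi(t)). \tag{4}
$$

Indeed, if $s,t\in K$, this follows from (2) and the mean value inequality on a shortest arc from $\phi(s)$ to $\phi(t)$. Otherwise $a(s)b(t)\ge L^{-1}L^2=L$, and $L$ is a Lipschitz constant for $f_s$.

**Step 2: Birkhoff's theorem.** Put $A_0=B_0=1$ and

$$
A_n(\theta)=\prod_{k=1}^n a(\theta-k\omega),\qquad B_n(\theta)=\prod_{k=1}^n b(\theta-k\omega).
$$

Let $G_j$ be the set of $\theta$ such that (1) holds at every point $\theta-k\omega$ with $k\ge1$, and

$$
A_n(\theta)\le j\,e^{-2\varepsilon n},\qquad B_n(\theta)\le j\,e^{\varepsilon n}\qquad\text{for all }n\ge0.
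$$

These sets are Borel and increase with $j$. The rotation by $-\omega$ is ergodic, so $\frac1n\log A_n$ and $\frac1n\log B_n$ converge almost everywhere to the integrals in (3). Hence almost every $\theta$ lies in some $G_j$.

**Step 3: A geometric series.** Let $s,t\in G_j$ with $d(s,t)\le\delta$. Write

$$
s_n=s-n\omega,\qquad t_n=t-n\omega,\qquad u_n=d(\phi(s_n),\phi(t_n)).
$$

Then $d(s_n,t_n)=d(s,t)\le\delta$ for every $n$. By (1), the triangle inequality and (4), for $n\geq1$,

$$
\begin{aligned}
u_{n-1}
&\le d\big(f_{s_n}(\phi(s_n)),f_{s_n}(\phi(t_n))\big)+d\big(f_{s_n}(\phi(t_n)),f_{t_n}(\phi(t_n))\big)\\
&\le a(s_n)\,b(t_n)\,u_n+L\,d(s,t).
\end{aligned}
\tag{5}
$$

Iterating this inequality gives

$$
u_0\le A_N(s)B_N(t)\,u_N+L\,d(s,t)\sum_{n=0}^{N-1}A_n(s)B_n(t).
$$

Here $u_N\le1$ and $A_n(s)B_n(t)\le j^2e^{-\varepsilon n}$. Letting $N\to\infty$, we obtain

$$
d(\phi(s),\phi(t))=u_0\le\frac{Lj^2}{1-e^{-\varepsilon}}\,d(s,t).
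$$

If instead $d(s,t)>\delta$, then $d(\phi(s),\phi(t))\le1\le d(s,t)/\delta$. Thus $\phi$ is Lipschitz on $G_j$.

**Step 4: Rectifiability.** The Borel set $\Gamma=\{(\theta,\phi(\theta)):\theta\in\bigcup_jG_j\}$ is a countable union of Lipschitz graphs. The projection $\pi(\theta,x)=\theta$ is 1-Lipschitz. So every Borel set $E\subseteq\mathbb T^2$ satisfies

$$
\mu_\phi(E)=m\big(\pi(E\cap\Gamma)\big)\le\mathcal H^1(E\cap\Gamma).
$$

Hence $\mu_\phi$ is 1-rectifiable. $\qquad\blacksquare$

This completes the proof of the Fuhrmann–Wang theorem.

*Remark.* For $f\in\mathcal V_\omega$, the proof in [FW] also describes sets of Lipschitz continuity explicitly in terms of the critical regions. That description is not part of their main theorem, and we do not recover it. Our sets $G_j$ are defined by Birkhoff sums.

## 3. An extension to all ergodic measures

Fuhrmann and Wang expected rectifiability for a larger class of ergodic measures with only one non-vanishing Lyapunov exponent. The next theorem confirms this for all quasiperiodically forced circle diffeomorphisms. It is not needed for Theorem 1.

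**Theorem 2.** *Let $\mu$ be an ergodic $f$-invariant Borel probability measure with*

$$
\lambda(\mu):=\int\log|f_\theta'(x)|\,d\mu(\theta,x)\neq0.
$$

*Then $\mu$ is 1-rectifiable.*

The hypothesis on the exponent cannot be dropped. Lebesgue measure on $\mathbb T^2$ is ergodic for a minimal translation and is not 1-rectifiable.

*Proof.* Passing to $f^{-1}$ if necessary, assume $\lambda(\mu)<0$. Write $f^n(\theta,x)=(\theta+n\omega,f^n_\theta(x))$. The rotation is uniquely ergodic, so $\mu$ projects to $m$. Its conditional measures on the fibres satisfy $(f_\theta)_*\mu_\theta=\mu_{\theta+\omega}$ almost everywhere.

**(a) The conditional measures have finite support.** This is a well-known consequence of a negative exponent; see Ruelle and Wilkinson [RW]. We include a proof for $C^1$ maps.

Take $\varepsilon=-\lambda(\mu)/4$ and $r$ as in (2). Let $D(x,\rho)$ denote the closed ball in $\mathbb T$, and put $w_k(\theta,x)=\mu_\theta(D(x,1/k))$. Fix a point $z=(\theta,x)$ with the following properties, all of which hold $\mu$-almost everywhere:

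- $x\in\operatorname{supp}\mu_\theta$, and $(f^n_\theta)_*\mu_\theta=\mu_{\theta+n\omega}$ for all $n\ge0$.
- The Birkhoff averages of $\log|f'|$ and of every $w_k$ along the orbit of $z$ converge to their $\mu$-integrals.

The numbers $\rho_n=\rho\,e^{\varepsilon n}|(f^n_\theta)'(x)|$ tend to $0$. Fix $\rho>0$ so small that they are all at most $r$. By (2) and induction,

$$
f^n_\theta(D(x,\rho))\subseteq D(f^n_\theta(x),\rho_n).
$$

So for each $k$ and all large $n$, we have $w_k(f^nz)\ge c:=\mu_\theta(D(x,\rho))>0$. It follows that $\int w_k\,d\mu\ge c$ for every $k$.

Letting $k\to\infty$ shows that the function $w(\theta,x)=\mu_\theta(\{x\})$ has positive integral. It is $f$-invariant almost everywhere, so it equals a positive constant $\mu$-almost everywhere. Hence there is an integer $q$ such that almost every $\mu_\theta$ is uniform on a set $\Phi(\theta)$ of $q$ points.

Listing these points in increasing order in $[0,1)$ gives Borel functions $\phi_1,\dots,\phi_q$ with

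$$
\mu=\frac1q\sum_{i=1}^q\mu_{\phi_i},\qquad f_\theta(\Phi(\theta))=\Phi(\theta+\omega)\quad\text{a.e.} \tag{6}
$$

**(b) A Lipschitz estimate for $\Phi$.** By Birkhoff's theorem, $\frac1N\log|(f^N_\theta)'(\phi_i(\theta))|\to\lambda(\mu)$ for every $i$ and almost every $\theta$. By bounded convergence,

$$
\int\log\max_i|(f^N_\theta)'(\phi_i(\theta))|\,dm<0
$$

for some $N$. From now on we use only this inequality and (6). We may therefore replace $f$ by $f^N$ and $\omega$ by $N\omega$. Then $p(\theta)=\max_i|f_\theta'(\phi_i(\theta))|$ satisfies $\int\log p\,dm=-4\varepsilon$ for a new $\varepsilon>0$.

Choose $L,r,K,\delta,b$ as in Section 2, with $K$ and $\delta$ serving all the $\phi_i$ at once. Set $a=e^\varepsilon pb$, so that (3) holds. Define

$$
U(s,t)=\max_{x\in\Phi(s)}\ \min_{y\in\Phi(t)}d(x,y).
$$

Let $d(s,t)\le\delta$, let $x\in\Phi(s)$, and let $y$ be a point of $\Phi(t)$ nearest to $x$. If $s,t\in K$, then $d(x,y)\le r$. Otherwise $a(s)b(t)\ge L$. In both cases, as in (4),

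$$
d(f_s(x),f_s(y))\le a(s)b(t)\,d(x,y).
$$

Consequently, whenever the invariance relation in (6) holds at $s$ and $t$,

$$
U(s+\omega,t+\omega)\le a(s)b(t)\,U(s,t)+L\,d(s,t).
$$

This gives recursion (5) for $u_n=U(s_n,t_n)$. Steps 2 and 3, with (6) in place of (1), now provide Borel sets $G_j$ covering almost all of $\mathbb T$ and constants $C_j$ such that

$$
U(s,t)\le C_j\,d(s,t)\qquad(s,t\in G_j).
$$

**(c) Separating the branches.** Fix $i$. For a closed arc $I$ with rational endpoints, let $E_I$ be the set of $\theta$ such that $\phi_i(\theta)\in I$ and every other point of $\Phi(\theta)$ has distance greater than $m(I)$ from $I$. These countably many Borel sets cover almost all of $\mathbb T$.

For $s,t\in E_I$, the point of $\Phi(t)$ nearest to $\phi_i(s)$ is $\phi_i(t)$. Hence $d(\phi_i(s),\phi_i(t))\le U(s,t)$, and $\phi_i$ is Lipschitz on each set $G_j\cap E_I$.

Step 4 does not use invariance, so it shows that each $\mu_{\phi_i}$ is 1-rectifiable. By (6), so is $\mu$. $\qquad\blacksquare$
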